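\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}\,}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\vt{{\vartheta}}
\DeclareMathOperator{\per}{per}

\title[Permanents of random symmetric matrices]{Superpolynomial Anticoncentration of the Permanent of a Random Symmetric Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60B20, 15A15; Secondary: 60C05, 60E15}
\keywords{Permanent, random symmetric matrix, Bernoulli part, concentration function, decoupling, algebraic independence}

\begin{document}

\begin{abstract}
We show that the permanent of an $n\times n$ random symmetric matrix takes any prescribed value with probability $O(n^{-K})$, for every $K$. The entries above the diagonal need only be independent, with atoms bounded away from $1$. Even for random signs, the earlier bound was a small negative power of $n$, obtained by a method which cannot go below $n^{-1/2}$. The proof rests on a second result: outside an event of superpolynomially small probability, any fixed homogeneous relation between suitable permanental minors fails for many choices of the indices.
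\end{abstract}

\maketitle

\section{Introduction and Main Result.}

A non-degenerate random variable can be conditioned so that, with positive probability, it becomes a fair choice between two values. The use of this Bernoulli part for bounding concentration functions goes back to Kolmogorov \cite{K}; see Aizenman, Germinet, Klein and Warzel \cite{AGKW} for a general account. We use it here to study the concentration function of the permanent
$$\per A=\sum_{\tau\in S_n}\prod_{k=1}^n a_{k\tau(k)}$$
of a random symmetric matrix. Let us first describe what is known.

When all the entries are independent random signs, Tao and Vu \cite{TV} proved that $\P\{\per A=0\}\le n^{-c}$ for some $c>0$. This was much improved recently.

\begin{theorem}[Hunter, Kwan and Sauermann {\cite[Theorem 1.2]{HKS}}]\label{hks}
Let $0<p<1$. If the $n^2$ entries of $A$ are real, independent, and have no atom larger than $p$, then $\sup_z\P\{\per A=z\}\le e^{-c_pn}$, where $c_p>0$ depends on $p$ only.
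\end{theorem}

The proof is recursive, and uses that the permanent is a linear form in the last row. In a symmetric matrix the last row is also the last column, and the form is quadratic. The usual remedy, decoupling, takes a root of the probability at each step, and so cancels the gain of the recursion.

For symmetric matrices of random signs, Kwan and Sauermann \cite{KS} settled a conjecture of Vu by proving that $|\per A|=n^{n/2+o(n)}$ with high probability. They obtained in particular
\begin{equation}\label{ks}
\P\{\per A=0\}\le n^{-c}.
\end{equation}
In \cite[Section 1.4]{HKS} it is observed that this method cannot give a bound better than $n^{-1/2}$, and the problem is raised of extending the ideas behind Theorem \ref{hks} to symmetric matrices. As far as we know, no bound smaller than a fixed power of $n$ has been available.

The symmetric determinant is much better understood. The first bound, due to Costello, Tao and Vu \cite{CTV}, was also a small power of $n$. Nguyen \cite{N} and Vershynin \cite{V} proved superpolynomial decay, and Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} exponential decay. Liang, Yu and Yu \cite{LYY} now have an exponential bound under the sole assumption that the atoms are bounded away from $1$. But the vanishing of a determinant can be studied through ranks and kernel vectors, which have no counterpart for the permanent.

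\smallskip
Our purpose is to prove superpolynomial decay for the symmetric permanent, under the same minimal assumption. Throughout, $V$ is a set of $n$ elements, called vertices, $0<\vt<1$ is fixed, and $A=(a_{kl})_{k,l\in V}$ is a complex symmetric matrix. Its diagonal is deterministic, the entries above the diagonal are independent, and
\begin{equation}\label{H}
\sup_{z\in\C}\P\{a_{kl}=z\}\le1-\vt\qquad(k\ne l).
\end{equation}

\begin{theorem}\label{main}
For every $K>0$ there is a constant $C$, depending on $K$ and $\vt$ only, such that
$$\sup_{z\in\C}\P\{\per A=z\}\le Cn^{-K}.$$
\end{theorem}

\begin{remark}
By conditioning, the diagonal may be any random vector independent of the other entries. The theorem thus covers symmetric sign matrices, and the adjacency matrix of $G(n,p)$ for fixed $0<p<1$. It does not reach the exponential rate of Theorem \ref{hks}, which remains open in the symmetric case.
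\end{remark}

The proof depends on a statement about minors, for which we need some notation. For $U\subset V$, let $F(U)$ be the permanent of the principal submatrix $A[U]$, with $F(\emptyset)=1$. It is a polynomial in the variables $a_{kl}=a_{lk}$, and $\partial_{kl}$ denotes the derivative with respect to this variable. If $\mu$ is a matching, that is, a set of disjoint pairs of vertices, put $\partial_\mu=\prod_{\{k,l\}\in\mu}\partial_{kl}$. Thus
\begin{equation}\label{minor}
\partial_\mu F(U)=\sum_{(I,J)}\per A[U\setminus I,\,U\setminus J],
\end{equation}
where $I$ contains one vertex of each pair of $\mu$, and $J$ contains the other ones.

A \emph{pattern} is a triple $\Pi=(T,\M,\Phi)$, where $T$ is a finite set, $\M$ is a family of matchings in $T$ having the same size $s\ge1$ and pairwise distinct vertex sets, and $\Phi$ is a non-zero homogeneous polynomial of positive degree on $\C^\M$. For a map $\sigma:T\to U$, set
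$$\Phi(U,\sigma)=\Phi\big((\partial_{\sigma(\mu)}F(U))_{\mu\in\M}\big)$$
if $\sigma$ is injective, and $\Phi(U,\sigma)=0$ otherwise. Let $\gamma_\Pi(U)$ be the proportion of maps $\sigma:T\to U$ such that $\Phi(U,\sigma)\ne0$.

\begin{theorem}\label{gen}
For every pattern $\Pi$ and every $K\ge0$, there are positive constants $B,C$, depending on $\Pi,K,\vt$ only, such that for $n\ge3$,
$$\P\big\{\gamma_\Pi(V)<(\log n)^{-B}\big\}\le Cn^{-K}.$$
\end{theorem}

The corresponding statement for determinants is false, since their minors satisfy quadratic identities.

\smallskip
Here is an outline of the method. We expose a bounded number of rows last, and decouple them all at once, using many independent copies of each. The number of equations obtained is then comparable to the exponent lost in decoupling. (Decoupling was used for symmetric matrices in \cite{CTV}. The idea of offsetting its loss by keeping many equations appears, in another form, in the work of Kwan and Sauermann \cite{KS2} on the quadratic Littlewood--Offord problem.) Theorem \ref{gen} ensures that these equations are sufficiently independent, and Theorem \ref{main} follows in Section 3. Theorem \ref{gen} is proved in Sections 4 and 5, by induction on $K$. If a relation holds for nearly all $\sigma$, it must be sensitive to the resampling of one entry. This costs a factor $n^{-1/2+o(1)}$, and it forces another relation between minors of the next order, to which the induction hypothesis applies.

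We write $[m]=\{1,\dots,m\}$, $U+v=U\cup\{v\}$ and $U-v=U\setminus\{v\}$. The letters $C,c$ stand for positive constants which may depend on $\vt$ and on the other fixed parameters, but not on $n$, $z$ or the laws of the entries. We may always suppose $n$ large.

\section{Preliminaries.}

Expanding along the row and the column of a vertex $v\notin U$ gives the polynomial identity
\begin{equation}\label{exp}
F(U+v)=a_{vv}F(U)+\sum_{k\in U}a_{vk}^2F(U-k)+\sum_{\{k,l\}\subset U}a_{vk}a_{vl}\,\partial_{kl}F(U),
\end{equation}
the last sum being over pairs of distinct vertices. Hence, for a matching $\mu$ in $U$, the polynomial $\partial_\mu F(U+v)$ has degree at most $2$ in $(a_{vk})_{k\in U}$, and its coefficient of $a_{vk}a_{vl}$ is $\partial_\mu\partial_{kl}F(U)$.

\subsection{Bernoulli part of a random vector.}
Let $x=(x_k)_{k\in\Lambda}$ have independent complex coordinates, with atoms at most $1-\vt$. Take independent copies $x',x''$ of $x$, and independent variables $\xi_k$, uniform on $\{0,1\}$. We can realize $x$ as
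\begin{equation}\label{ber}
x_k=x'_k+h_k\xi_k,\qquad h_k=x''_k-x'_k.
\end{equation}
The events $\{h_k\ne0\}$ are independent, and each has probability at least $\vt$. Replacing $\xi_w$ by $1-\xi_w$ gives a vector $x^w$ in which the coordinate $w$ has been independently resampled.

We shall use the following theorem of Kane \cite{Ka}. If $f$ is the sign of a real polynomial of degree at most $d$ which does not vanish on $\{0,1\}^n$, $n\ge3$, then $\sum_w\P\{f(\xi)\ne f(\xi^w)\}\le C_d\sqrt n(\log n)^{C_d}$. Here $\xi$ is uniform, and $\xi^w$ is $\xi$ with the coordinate $w$ flipped.

\begin{lemma}\label{poly}
Let $p$ be a complex polynomial of degree at most $d$.

{\rm(i)} If some product of $d$ distinct variables has a non-zero coefficient in $p$, then $\P\{p(x)\ne0\}\ge(\vt/2)^d$.

{\rm(ii)} If $|\Lambda|\le n$, then $\sum_{w}\P\{p(x)=0,\ p(x^w)\ne0\}\le C\sqrt n(\log n)^{C}$, where $C$ depends on $d$ only.
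\end{lemma}

\begin{proof}
(i) With probability at least $\vt^d$, the $d$ corresponding $h_k$ are non-zero. The alternating sum of $p(x)$ over the $2^d$ values of the corresponding $\xi_k$ equals, up to sign, the given coefficient times the product of these $h_k$. So one of the $2^d$ values is non-zero.

(ii) Condition on $x',x''$ and apply Kane's theorem to $|p(x)|^2-\varepsilon$, a real polynomial in $\xi$ of degree at most $2d$, with $\varepsilon>0$ small enough.
\end{proof}

\subsection{Integer points and algebraic sets.}
Let $\nu_N$ be the law of the difference of two independent variables uniform on $[N]$. Its atoms are at most $1/N$, and $\nu_N\{k\}\ge1/(2N)$ for integers $|k|\le N/2$. Its Fourier transform $\widehat\nu_N$ on $\R/\Z$ is non-negative, and $\widehat\nu_N(\theta)\ge1/2$ if $\|\theta\|\le1/(8N)$, where $\|\cdot\|$ is the distance to the nearest integer.

The next three facts are classical. The last one is an elementary relative of the shrinking lemma of Davenport \cite{D}.

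\begin{lemma}\label{alg}
{\rm(i)} Let $\mathcal V\subset\C^q$ be defined by polynomials of degree at most $\Delta$, $\Delta\ge1$, and have codimension at least $g$. If $u$ has independent coordinates with atoms at most $1/N$, then $\P\{u\in\mathcal V\}\le\Delta^qN^{-g}$.

{\rm(ii)} Let $\mathcal W\subset\C^a\times\C^q$ be an algebraic set of codimension at least $g$, invariant under $(y,u)\mapsto(\lambda y,u)$ for $\lambda\ne0$. There is a non-zero homogeneous polynomial $\Phi$ of positive degree such that $\{u:(y,u)\in\mathcal W\}$ has codimension at least $g$ whenever $\Phi(y)\ne0$.

{\rm(iii)} Let $W$ be a linear map of rank $r$ on $\C^t$, and put $\rho_N=\nu_N^{\otimes t}(\ker W)$. Then $\rho_N\le C_t(N'/N)^r\rho_{N'}$ for $1\le N'\le N$.
\end{lemma}

\begin{proof}
(i) By B\'ezout's inequality \cite{He}, the degrees of the irreducible components of $\mathcal V$ add up to at most $\Delta^q$. For irreducible $\mathcal V$, the bound $(\deg\mathcal V)N^{-\operatorname{codim}\mathcal V}$ follows by induction on $q$, conditioning on $u_1$. Indeed, if $\mathcal V$ lies in a hyperplane $\{u_1=\text{const}\}$, we gain a factor $1/N$ and the codimension decreases by one. Otherwise each non-empty section has the same codimension in its hyperplane, and total degree at most $\deg\mathcal V$.

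(ii) By the theorem on dimensions of fibres, the points $y$ whose fibre has dimension greater than $q-g$ form a constructible set of dimension less than $a$. This set is invariant under dilations, so it lies in a homogeneous hypersurface.

(iii) Let $S(R)$ be the number of integer points in $\ker W\cap[-R,R]^t$. The real kernel has dimension at most $t-r$, so its intersection with $[-N,N]^t$ is covered by $C_t(N/N')^{t-r}$ cubes of side $N'/2$. By taking differences, each cube contains at most $S(N'/2)$ integer points of the kernel. It remains to note that $\rho_N\le S(N)N^{-t}$ and $\rho_{N'}\ge S(N'/2)(2N')^{-t}$.
\end{proof}

\subsection{Reduction to a bounded number of variables.}
From now on $N=\lfloor n^{1/4}\rfloor$. Fix positive integers $d,t,m,M$, and let $L=(L_1,\dots,L_M)$ be a family of $d$-linear forms on $(\C^t)^d$. Let $u_{i,b}$, for $i\in[d]$ and $b\in[m]$, be independent vectors with law $\nu_N^{\otimes t}$, and put
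$$\pi_m(L)=\P\big\{L_a(u_{1,b_1},\dots,u_{d,b_d})=0\ \text{ for all }a\in[M],\ (b_1,\dots,b_d)\in[m]^d\big\}.$$
A \emph{rescaling} of $L$ is a family obtained by multiplying each of the $dt$ variables by a non-zero constant.

Let $x$ be as in Section 2.1, where $\Lambda$ is the disjoint union of blocks $\Lambda_1,\dots,\Lambda_d$ with $n/(2d)\le|\Lambda_i|\le n$. Let $p_1,\dots,p_M$ be polynomials in $x$ of degree at most $d$. A \emph{sample} is an element $\kappa=(\kappa_1,\dots,\kappa_d)$ of $\prod_i\Lambda_i^t$. We denote by $L^\kappa_a$ the $d$-linear form whose coefficient of index $(r_1,\dots,r_d)\in[t]^d$ is the coefficient of $x_{\kappa_1(r_1)}\cdots x_{\kappa_d(r_d)}$ in $p_a$.

\begin{lemma}\label{red}
Suppose that for a proportion at least $n^{-1/8}$ of the samples $\kappa$, every rescaling $L$ of $L^\kappa$ satisfies $\pi_m(L)\le\delta$. Then
$$\P\{p_1(x)=\dots=p_M(x)=0\}\le C\big(\delta+e^{-n^{1/4}}\big)^{1/(m+1)^d}.$$
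\end{lemma}

The proof uses Hal\'asz's level sets \cite{Ha} to replace many Bernoulli steps by a few dilated ones, much as in the inverse Littlewood--Offord theory of Tao and Vu \cite{TV2}.

\begin{proof}
Use (\ref{ber}), and let $\mathcal G$ be the set of samples which satisfy the hypothesis and involve only indices $k$ with $h_k\ne0$. Its expected density is at least $2\eta$, where $\eta=\vt^{dt}n^{-1/8}/2$. Changing one $h_k$ changes this density by at most $2dt/n$. By the bounded differences inequality \cite{Mc}, the density is at least $\eta$ except with probability $e^{-cn^{3/4}}$. Fix $x',x''$ for which this holds, and let $X$ be the conditional probability that all the $p_a(x)$ vanish.

Take $m+1$ conditionally independent copies $x_{i,0},\dots,x_{i,m}$ of each block of $x$. By Jensen's inequality, applied to one block at a time, the probability that all the $p_a$ vanish at all the points $(x_{1,b_1},\dots,x_{d,b_d})$, $0\le b_i\le m$, is at least $X^{(m+1)^d}$. Taking a difference in each block removes every monomial which misses a block. As $\deg p_a\le d$, what remains is the part $\widetilde p_a$ of $p_a$ which is linear in each block. With $\Delta_{i,b}=x_{i,b}-x_{i,0}$, we get
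\begin{equation}\label{box}
X^{(m+1)^d}\le\P\big\{\widetilde p_a(\Delta_{1,b_1},\dots,\Delta_{d,b_d})=0\ \text{ for all }a\in[M],\ (b_1,\dots,b_d)\in[m]^d\big\}.
\end{equation}

Let $\mathcal H\subset\Lambda_i^t$ have density at least $2^{-d}\eta$, and let $\kappa_i$ be uniform in $\mathcal H$. Put $\Delta'_{i,b}=\sum_{r\le t}u_{i,b}(r)h_{\kappa_i(r)}e_{\kappa_i(r)}$, where $(e_k)$ is the canonical basis. We claim that for every linear map $W$ on $\C^{\Lambda_i}$,
\begin{equation}\label{repl}
\P\{W\Delta_{i,b}=0\text{ for all }b\in[m]\}\le C\,\P\{W\Delta'_{i,b}=0\text{ for all }b\in[m]\}+Ce^{-n^{1/4}}.
\end{equation}
The vectors $w_k=h_kWe_k$ generate a free abelian group of finite rank. Let $\theta$ range over its dual torus, with Haar probability measure, and let $\Theta=\{\theta:\sum_k\|\theta\cdot w_k\|^2\le n^{1/4}\}$. By Fourier inversion, every atom of $\sum_k\xi_kw_k$ is at most
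$$\int\prod_k|\cos(\pi\theta\cdot w_k)|\,d\theta\le|\Theta|+e^{-n^{1/4}}.$$
Conditioning on $x_{i,0}$, we see that the left side of (\ref{repl}) is at most $(|\Theta|+e^{-n^{1/4}})^m$. On the other hand, if $\theta\in\Theta$, at most $64n^{3/4}$ indices $k$ satisfy $\|\theta\cdot w_k\|>1/(8N)$. The tuples containing such an index have density $O(n^{-1/4})$, so they make up less than half of $\mathcal H$. Therefore
$$\P\{W\Delta'_{i,1}=0\}=\int\E\prod_{r\le t}\widehat\nu_N(\theta\cdot w_{\kappa_i(r)})\,d\theta\ge2^{-t-1}|\Theta|.$$
Given $\kappa_i$, the $\Delta'_{i,b}$ are independent with the same law. By Jensen's inequality, the probability on the right side of (\ref{repl}) is at least $(2^{-t-1}|\Theta|)^m$. This proves the claim.

We now replace $\Delta_{i,b}$ by $\Delta'_{i,b}$ in (\ref{box}), successively for $i=1,\dots,d$. At stage $i$, condition on $\kappa_1,\dots,\kappa_{i-1}$ and on the vectors of the other blocks; the equations then have the form required in (\ref{repl}). Take for $\mathcal H$ the set of $\kappa_i$ such that a proportion at least $2^{-i}\eta$ of the samples beginning with $\kappa_1,\dots,\kappa_i$ belong to $\mathcal G$. By induction on $i$, it has density at least $2^{-i}\eta$. At the end $\kappa\in\mathcal G$, and given $\kappa$, the probability of the equations is $\pi_m(L)$ for a rescaling $L$ of $L^\kappa$. So $X^{(m+1)^d}\le C(\delta+e^{-n^{1/4}})$, and the lemma follows.
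\end{proof}

\begin{remark}\label{part}
The blocks will be chosen as follows. Let $U$ be large, and let $\mathcal G$ be a set of injective maps having density $\eta$ among all maps $[d]\times[t]\to U$. Then there are disjoint sets $U_1,\dots,U_d\subset U$, of size $\lfloor|U|/d\rfloor$, such that $\mathcal G$ has density at least $\eta/2$ in $\prod_iU_i^t$. Indeed, if the $U_i$ are chosen uniformly at random, a random element of $\prod_iU_i^t$ is injective with probability at least $1/2$, and given this, it is a uniform injection.
\end{remark}

\section{Proof of Theorem \ref{main}.}

In this section we assume Theorem \ref{gen}. Choose an even integer $d=2j\ge8eK$, and put $m=d$, $t=2dm^d$.

\smallskip\noindent{\it Step 1.} ({\it Regular forms}) Let $L$ be a $d$-linear form on $(\C^t)^d$, and let $i\in[d]$. Vectors $u_{l,b}\in\C^t$, for $l\ne i$ and $b\in[m]$, determine the $m^{d-1}$ linear forms
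\begin{equation}\label{forms}
L(u_{1,b_1},\dots,u_{i-1,b_{i-1}},\,\cdot\,,u_{i+1,b_{i+1}},\dots,u_{d,b_d}).
\end{equation}
Call $L$ \emph{regular} if, for each $i$, the set of $u=(u_{l,b})$ for which these forms are linearly dependent has codimension at least $t/2$.

Consider the algebraic set of pairs $(L,u)$ for which they are dependent. If the vectors $u_{l,1},\dots,u_{l,m}$ are linearly independent for each $l\ne i$, the linear map sending $L$ to the $m^{d-1}\times t$ matrix of the forms (\ref{forms}) is onto. Dependence is then a condition of codimension $t-m^{d-1}+1$ on $L$. The remaining $u$ form a set of codimension $t-m+1$. So the set of pairs has codimension at least $t/2$. Apply Lemma \ref{alg}(ii) for each $i$ and take the product of the polynomials obtained. We get a non-zero homogeneous polynomial $\Phi$ in the coefficients of $L$, such that $L$ is regular whenever $\Phi(L)\ne0$. Clearly, a rescaling of a regular form is regular.

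\smallskip\noindent{\it Step 2.} ({\it Shrinking}) We show that a regular form satisfies
\begin{equation}\label{pi}
\pi_m(L)\le Cn^{-dm^d/8}.
\end{equation}
Let $N'=\lfloor n^{1/8}\rfloor$. Define $\pi^{(i)}$ like $\pi_m(L)$, but with $\nu_{N'}$ in place of $\nu_N$ in the first $i$ arguments. Condition on the vectors $u_{l,b}$, $l\ne i$. By Lemma \ref{alg}(i), the forms (\ref{forms}) are dependent with probability at most $C(N')^{-t/2}$. When they are independent, Lemma \ref{alg}(iii) applies with $r=m^{d-1}$ to each of the $m$ independent vectors $u_{i,b}$. Hence
$$\pi^{(i-1)}\le C(N'/N)^{m^d}\pi^{(i)}+C(N')^{-t/2},\qquad i=1,\dots,d.$$
Since $\pi^{(0)}=\pi_m(L)$, $\pi^{(d)}\le1$ and $t/2=dm^d$, this gives (\ref{pi}).

\smallskip\noindent{\it Step 3.} ({\it Conclusion}) Let $T=[d]\times[t]$. To $(r_1,\dots,r_d)\in[t]^d$ associate the matching which pairs $(2i-1,r_{2i-1})$ with $(2i,r_{2i})$, for $i\in[j]$. These matchings have distinct vertex sets, and together with the polynomial $\Phi$ of Step 1, they form a pattern $\Pi$.

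Fix distinct vertices $v_1,\dots,v_j$ and let $U$ be the set of the other ones. By Theorem \ref{gen}, applied to $A[U]$, we have $\gamma_\Pi(U)\ge2n^{-1/8}$ except with probability $Cn^{-K}$. Fix such an $A[U]$. By Remark \ref{part}, there are disjoint sets $U_1,\dots,U_d$ such that $\Phi(U,\kappa)\ne0$ for a proportion at least $n^{-1/8}$ of the $\kappa\in\prod_iU_i^t$.

Take as $i$-th block of variables the entries $a_{vk}$ with $v=v_{\lceil i/2\rceil}$ and $k\in U_i$, and condition on all other entries. Then $p=F(V)-z$ has degree at most $d$. Applying (\ref{exp}) $j$ times, we find that for $k_l\in U_l$, the coefficient of $\prod_{i\le j}a_{v_ik_{2i-1}}a_{v_ik_{2i}}$ in $p$ is
$$\partial_{k_1k_2}\partial_{k_3k_4}\cdots\partial_{k_{d-1}k_d}F(U).$$
Thus $L^\kappa$ is regular whenever $\Phi(U,\kappa)\ne0$. By (\ref{pi}) and Lemma \ref{red} with $M=1$, the conditional probability that $F(V)=z$ is at most
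$$Cn^{-\frac d8(\frac m{m+1})^d}\le Cn^{-d/(8e)}\le Cn^{-K}.$$
This proves Theorem \ref{main}.\qed

\section{Non-vanishing of Minors.}

We show here that a relation between minors can be broken by resampling a small principal submatrix.

\subsection{Principal minors.}
The first lemma is proved by growing non-zero minors one vertex at a time, in the manner of \cite{TV} and \cite{KS}. Put
$$w=\lceil\log^2n\rceil,\qquad r=w(w-1).$$

\begin{lemma}\label{grow}
There is $\alpha>0$, depending on $\vt$ only, with the following properties.

{\rm(i)} Let $U,R$ be disjoint, $|R|\ge5$, and fix all entries except the off-diagonal entries of $A[R]$. If $F(U)\ne0$, then $F(U\cup R)\ne0$ with probability at least $\alpha$.

{\rm(ii)} With probability at least $1-Ce^{-cw}$, we have $F(V\setminus R)\ne0$ for a proportion at least $\alpha$ of the $r$-element sets $R\subset V$.
\end{lemma}

\begin{proof}
For distinct $i,k\notin U$, let $G(U;i,k)=\per A[U+k,U+i]$. For $v\notin U+i+k$,
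\begin{equation}\label{G}
G(U;i,k)=a_{ki}F(U)+\cdots,\qquad G(U+k;i,v)=a_{vk}G(U;i,k)+\cdots,
\end{equation}
where the omitted terms do not contain the displayed entry. A \emph{state of order} $y\ge1$ consists of disjoint sets $U,\{i\},Y$ with $|Y|=y$, and a set $Y'\subset Y$ of size $\lceil\vt y/4\rceil$, such that $G(U;i,k)\ne0$ for all $k\in Y'$. It occupies the vertices of $U\cup\{i\}\cup Y$. We use three operations.

{\it Opening.} Suppose $F(U)\ne0$, and take new vertices forming $\{i\}\cup Y$. Reveal the entries $a_{ki}$, $k\in Y$, last. By (\ref{G}), the events $\{G(U;i,k)\ne0\}$ are conditionally independent, each with probability at least $\vt$. If enough of them occur, we have a state of order $y$.

{\it Advancing.} Given a state of order $y\ge2$, take a new vertex $v$. Reveal $a_{vl}$ for $l\in U+i$, and then for $l\in Y'$. By (\ref{G}), except with probability $(1-\vt)^{|Y'|}$, some $k\in Y'$ satisfies $G(U+k;i,v)\ne0$. Choose one, and reveal $a_{vl}$ for the at least $y/2$ vertices $l\in Y\setminus Y'$. By (\ref{G}) again, the events $\{G(U+k+v;i,l)\ne0\}$ are conditionally independent, each with probability at least $\vt$. If at least $\lceil\vt(y-1)/4\rceil$ of them occur, we have a state of order $y-1$, with sets $U+k+v$, $\{i\}$, $Y-k$.

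{\it Closing.} Given a state of order $1$, with $Y=\{k\}$, take a new vertex $v$. By (\ref{exp}) and the symmetry of $A$, the coefficient of $a_{vi}a_{vk}$ in $F(U+i+k+v)$ is $2G(U;i,k)\ne0$. By Lemma \ref{poly}(i), applied to these two entries, $F(U+i+k+v)\ne0$ with probability at least $\vt^2/4$.

Opening or advancing at order $y$ succeeds with probability at least $\vt^y$, and by Chernoff's inequality it fails with probability at most $Ce^{-cy}$. Hence an opening at any order, followed by all the advances and the closing, succeeds with probability bounded below in terms of $\vt$. The same is true if we start from any given state. The whole procedure, opened at order $y$, adds $2y+1$ vertices to $U$, and needs only the randomness of the entries between these vertices. This proves (i) for odd $|R|\ge3$. For even $|R|\ge6$, apply it twice.

For (ii), take disjoint sets $W_1,\dots,W_w$ of size $w$, and let $Z$ be the rest of $V$. Choose $y_1\in\{w,w-3\}$ with $|Z|+y_1$ odd, and define $y_0$ by $2y_0+1-y_1=|Z|$. Inside $Z$, open at order $y_0$ from $U=\emptyset$, and advance down to order $y_1$. Except with probability $Ce^{-cw}$, this gives a state occupying exactly $Z$. Fix such an $A[Z]$. The events $\{F(Z\cup W_a)\ne0\}$, $a\in[w]$, are conditionally independent. Each has probability at least some $c_0>0$: we finish the procedure with $y_1$ vertices of $W_a$, and add the three remaining ones, if any, as above. So at least $c_0w/2$ of these events occur, except with total probability $Ce^{-cw}$.

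Now choose the $W_a$ uniformly at random, independently of $A$. Each $V\setminus(Z\cup W_a)$ is a uniform $r$-element set. If the proportion in (ii) is less than $c_0/4$, then by Markov's inequality, fewer than $c_0w/2$ of the events occur with conditional probability at least $1/2$. This proves (ii).
\end{proof}

\subsection{Algebraic independence.}
The next lemma is the one which fails for determinants. Let $F^0(S)$ be the permanent of the symmetric matrix indexed by $S$ with zero diagonal and indeterminates $a_{kl}=a_{lk}$ elsewhere.

\begin{lemma}\label{indep}
For every pattern $(T,\M,\Phi)$, there is a finite set $S\supset T$ such that the polynomial $\Phi\big((\partial_\mu F^0(S))_{\mu\in\M}\big)$ contains a squarefree monomial with non-zero coefficient.
\end{lemma}

\begin{proof}
Let $D$ be the degree of $\Phi$, $s$ the size of the matchings, and $T_\mu$ the vertex set of $\mu$. We first find $S_0\supset T$ such that
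$$\Psi=\Phi\big((\partial_\mu F(S_0))_{\mu\in\M}\big)$$
is a non-zero polynomial in the entries of a symmetric matrix indexed by $S_0$, the diagonal entries being indeterminates too.

Add to $T$ a vertex $(\mu,\zeta)$ for each $\mu\in\M$ and each $s$-th root of unity $\zeta$. Given complex numbers $b_\mu$ and $\varepsilon$, let all diagonal entries be $1$. Fix a square root of $\zeta b_\mu$, and let the entry between $(\mu,\zeta)$ and each vertex of $T_\mu$ be $\varepsilon\sqrt{\zeta b_\mu}$. All other entries are $0$.

Let $\nu\in\M$, and consider a term $\per A[S_0\setminus I,S_0\setminus J]$ of $\partial_\nu F(S_0)$ in (\ref{minor}). Each row in $J$ and each column in $I$ must use an off-diagonal entry leading to an added vertex. In the terms of lowest order $\varepsilon^{2s}$ all other entries used are diagonal, so the same $s$ added vertices serve for $I$ and for $J$. Introduce indeterminates $X_k,Y_k$, $k\in T$, and put $Z_\mu=(\sum_{k\in T_\mu}X_k)(\sum_{k\in T_\mu}Y_k)$. The coefficient of $\varepsilon^{2s}$ is then the coefficient of $\prod_{k\in I}X_k\prod_{k\in J}Y_k$ in
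$$\prod_{\mu}\prod_\zeta(1+\zeta b_\mu Z_\mu)=\prod_\mu\big(1-(-b_\mu Z_\mu)^s\big).$$
As $I\cup J=T_\nu$ and the sets $T_\mu$ are distinct and of the same size, only $\mu=\nu$ contributes. Thus
$$\partial_\nu F(S_0)=-2^s(s!)^2(-b_\nu)^s\varepsilon^{2s}+O(\varepsilon^{2s+1}).$$
We can choose the $b_\nu$ so that the vector of leading coefficients is not a zero of $\Phi$. Taking $\varepsilon$ small shows that $\Psi\ne0$.

Choose a monomial $\prod_ea_e^{m_e}$ with non-zero coefficient in $\Psi$, where $e=\{k,l\}$ and $k=l$ is allowed. We turn it into a squarefree one. For each $e=\{k,l\}$, take $m_e$ new copies of the complete graph $K_{2D+1}$. In each copy delete one edge $\{k',l'\}$, and add the edges $\{k,k'\}$ and $\{l',l\}$. This gives a simple graph $\Gamma$, whose vertex set $S$ consists of $S_0$ and the new vertices.

By (\ref{minor}), the terms of $\partial_\mu F$ correspond to \emph{$\mu$-covers}. These are the sets of arcs in which each vertex outside $T_\mu$ has in- and out-degrees $(1,1)$, while the two vertices of each pair of $\mu$ have degrees $(1,0)$ and $(0,1)$, in either order. For $\mu_1,\dots,\mu_D\in\M$, the coefficient of $\prod_{e\in\Gamma}a_e$ in $\prod_{b}\partial_{\mu_b}F^0(S)$ therefore counts the $D$-tuples, formed of one $\mu_b$-cover for each $b$, which together use exactly the edges of $\Gamma$, each one once.

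Each cover enters a copy of $K_{2D+1}$ as often as it leaves it. So the two attaching edges of a copy belong to the same cover, one entering and one leaving. Given this cover and the direction, the number of ways to complete the $D$ covers inside the copy is the number $q$ of ordered decompositions of $K_{2D+1}$ into $D$ oriented $2$-factors, with a prescribed arc in a prescribed factor. By symmetry $q$ does not depend on these prescriptions. It is positive, as the factors $x\mapsto x+b$, $b\in[D]$, of $\Z/(2D+1)\Z$ show.

Replace each copy by an arc of the cover which passes through it. We get a $D$-tuple of covers of $S_0$ using each $e$ exactly $m_e$ times. Conversely, given such a tuple, its arcs can be assigned to the copies in $\prod_em_e!$ ways, and each loop can go through its copy in two directions. Hence the coefficient of $\prod_{e\in\Gamma}a_e$ in $\prod_b\partial_{\mu_b}F^0(S)$ equals the coefficient of $\prod_ea_e^{m_e}$ in $\prod_b\partial_{\mu_b}F(S_0)$, multiplied by
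$$\prod_e\big(q^{m_e}m_e!\big)\prod_{e\text{ a loop}}2^{m_e}.$$
This factor is positive and does not depend on $\mu_1,\dots,\mu_D$. Summing over the monomials of $\Phi$ proves the lemma.
\end{proof}

\begin{lemma}\label{local}
Let $\Pi=(T,\M,\Phi)$ be a pattern, $R\subset V$ a set of $r$ vertices, and $\sigma:T\to R$ injective. Fix all entries except the off-diagonal entries of $A[R]$. If $n$ is large and $F(V\setminus R)\ne0$, then $\Phi(V,\sigma)\ne0$ with probability at least $c_\Pi>0$, a constant depending on $\Pi$ and $\vt$ only.
\end{lemma}

\begin{proof}
Extend $\sigma$ so as to identify the set $S$ of Lemma \ref{indep} with a subset of $R$. By Lemma \ref{grow}(i), $F(V\setminus S)\ne0$ with probability at least $\alpha$. Suppose this holds, and fix all entries except the off-diagonal entries of $A[S]$. In these variables $F(V)$ has degree at most $|S|$, and its part of degree $|S|$ is $F(V\setminus S)F^0(S)$. So $\Phi(V,\sigma)$ has degree at most $D(|S|-s)$, and its part of that degree is
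$$F(V\setminus S)^D\,\Phi\big((\partial_\mu F^0(S))_{\mu\in\M}\big).$$
We conclude by Lemma \ref{indep} and Lemma \ref{poly}(i).
\end{proof}

\section{Proof of Theorem \ref{gen}.}

The statement is trivial for $K=0$. Assume that it holds for some $K$ and all patterns. We prove it for $K+1/3$ and a given pattern $\Pi=(T,\M,\Phi)$. Let $D$ be the degree of $\Phi$, and put
$$d=2D,\qquad M=\lceil2^{d+2}(K+1)\rceil.$$

\smallskip\noindent{\it Step 1.} ({\it A new pattern}) Let $T'$ be the disjoint union of $M$ copies of $T$ and of the set $[d]\times[M]$, the latter being divided into $d$ blocks $\{i\}\times[M]$. Write $\mu^a$ for the copy of $\mu\in\M$ in the $a$-th copy of $T$. Let $\M'$ consist of the matchings $\mu^a+\{k,l\}$, where $k,l$ belong to different blocks. They have the same size and distinct vertex sets.

For $y\in\C^{\M'}$ and $a\in[M]$, define a quadratic map $Q_a^y:\C^{[d]\times[M]}\to\C^\M$ by
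$$Q_a^y(x)_\mu=\sum_{\{k,l\}}y_{\mu^a+\{k,l\}}\,x_kx_l.$$
Let $L^y_a$ be the part of $\Phi\circ Q^y_a$ which is linear in each block. It is a $d$-linear form on $(\C^M)^d$.

Let $u_1,\dots,u_d$ be non-zero vectors of $\C^M$. Then the polynomial $y\mapsto L_a^y(u_1,\dots,u_d)$ is not identically zero. Indeed, take $y_0\in\C^\M$ with $\Phi(y_0)\ne0$, and a linear form $\lambda_i$ on the $i$-th block with $\lambda_i(u_i)=1$. When $Q_a^y=(\lambda_1\lambda_2+\dots+\lambda_{d-1}\lambda_d)\,y_0$, its value is $D!\,\Phi(y_0)$. For different $a$ these polynomials involve disjoint sets of variables, so their common zero set has codimension $M$. The tuples $u$ with some $u_i=0$ also form a set of codimension $M$. Hence the set of $(y,u)$ with $L_1^y(u)=\dots=L_M^y(u)=0$ has codimension at least $M$.

Lemma \ref{alg}(ii) now provides a polynomial $\Phi'$ such that, if $\Phi'(y)\ne0$, the common zero set of $L^y_1,\dots,L_M^y$ has codimension at least $M$. By Lemma \ref{alg}(i),
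\begin{equation}\label{new}
\Phi'(y)\ne0\quad\Longrightarrow\quad\pi_1(L)\le Cn^{-M/4}\ \text{ for every rescaling $L$ of $L^y$}.
\end{equation}
Put $\Pi'=(T',\M',\Phi')$. By the induction hypothesis there is $B'>0$ such that, with $\eta=(\log n)^{-B'}$,
\begin{equation}\label{ind}
\P\{\gamma_{\Pi'}(V-v)<\eta\}\le Cn^{-K}\qquad(v\in V).
\end{equation}

\smallskip\noindent{\it Step 2.} ({\it Influence of one entry}) Let $\sigma_1,\sigma_2,\dots$ be independent uniform maps $T\to V$, independent of $A$. Let $E_\ell$ be the random set of matrices satisfying $\Phi(V,\sigma_a)=0$ for all $a\le\ell$, and put
$$q_\ell=\P\{A\in E_\ell\}=\E\big(1-\gamma_\Pi(V)\big)^\ell.$$
Let $(v,v')$ be an independent uniform pair of distinct vertices, and let $A^{vv'}$ be $A$ with the entry $a_{vv'}=a_{v'v}$ resampled. Set $\ell_0=\lceil(\log n)^{B'+2}\rceil$. We claim that for $\ell_0\le\ell\le2\ell_0$,
\begin{equation}\label{inf}
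I_\ell:=\P\{A\in E_\ell,\ A^{vv'}\notin E_\ell\}\le\frac{\ell|T|}n\,q_\ell+C(\log n)^Cn^{-K-1/2}.
\end{equation}

The first term accounts for the case where $v$ is in the range of one of $\sigma_1,\dots,\sigma_\ell$. Now condition on $v$ and on the opposite event. The $\sigma_a$, $a\le\ell$, become independent uniform maps into $U=V-v$. Given these maps and $A[U]$, each $p_a=\Phi(V,\sigma_a)$ is a polynomial of degree at most $d$ in $x=(a_{vk})_{k\in U}$, by (\ref{exp}).

Suppose first that $\gamma_{\Pi'}(U)<\eta$. By Lemma \ref{poly}(ii), applied to each $p_a$, the conditional probability of the event in (\ref{inf}) is at most $C\ell(\log n)^Cn^{-1/2}$. In view of (\ref{ind}), this case contributes at most $C(\log n)^Cn^{-K-1/2}$.

Suppose next that $\gamma_{\Pi'}(U)\ge\eta$. A map $T'\to U$ consists of $M$ maps $T\to U$ and a map $\kappa:[d]\times[M]\to U$. Call a group of $M$ maps $T\to U$ \emph{good} if a proportion at least $\eta/2$ of the $\kappa$ complete it to a map $\sigma'$ with $\Phi'(U,\sigma')\ne0$. A uniform group is good with probability at least $\eta/2$. Form $\lfloor\ell/M\rfloor$ disjoint groups from $\sigma_1,\dots,\sigma_\ell$. Except with probability
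$$(1-\eta/2)^{\lfloor\ell/M\rfloor}\le e^{-c\log^2n},$$
one of them is good, say $\sigma_1,\dots,\sigma_M$. By Remark \ref{part}, there are disjoint sets $U_1,\dots,U_d\subset U$ such that $\Phi'(U,\sigma')\ne0$ for a proportion at least $\eta/4\ge n^{-1/8}$ of the $\kappa\in\prod_iU_i^M$. Take these sets as blocks, and condition on the other coordinates of $x$.

A monomial of $p_a$ which is linear in each block has degree $2D$. So it arises only from the terms $x_kx_l$ of the polynomials $\partial_{\sigma_a(\mu)}F(V)$, with $k,l$ in different blocks. By (\ref{exp}), for each of the above $\kappa$, the family $L^\kappa$ attached to $p_1,\dots,p_M$ is therefore $L^y$, where $y=(\partial_{\sigma'(\mu')}F(U))_{\mu'\in\M'}$. By (\ref{new}) and Lemma \ref{red} with $m=1$ and $t=M$, the conditional probability that $A\in E_\ell$ is at most
$$Cn^{-M/2^{d+2}}\le Cn^{-K-1}.$$
This establishes (\ref{inf}).

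\smallskip\noindent{\it Step 3.} ({\it Resampling a submatrix}) The map $\sigma_{\ell+1}$ is injective with probability at least $1/2$. Denote by $\P'$ the probability conditioned on this event, and choose $R$ uniformly among the $r$-element sets containing the range of $\sigma_{\ell+1}$, with $r$ as in Section 4. Then $R$ is a uniform $r$-element set, independent of $A,\sigma_1,\dots,\sigma_\ell$. Let $A'$ be $A$ with all off-diagonal entries of $A[R]$ resampled. It has the law of $A$, and is independent of $R$ and of the maps. Let $\Omega$ be the event that $\Phi(V,\sigma_{\ell+1})$, computed for $A'$, is non-zero. Then
\begin{equation}\label{diff}
2(q_\ell-q_{\ell+1})\ge\P'\{A'\in E_\ell,\ \Omega\}\ge\P'\{A\in E_\ell,\ \Omega\}-\P'\{A\in E_\ell,\ A'\notin E_\ell\}.
\end{equation}
Condition on $A$, $R$ and the maps, and apply Lemma \ref{local} to $A'$. Together with Lemma \ref{grow}(ii), this gives
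$$\P'\{A\in E_\ell,\ \Omega\}\ge c_\Pi\,\P'\{A\in E_\ell,\ F(V\setminus R)\ne0\}\ge c_\Pi\alpha\big(q_\ell-Ce^{-c\log^2n}\big).$$
For the last term of (\ref{diff}), resample the entries one at a time. Each intermediate matrix has the law of $A$, and one of the steps must leave $E_\ell$. Averaging over $R$, we see that this term is at most $\binom r2I_\ell$. Both $r$ and $\ell$ are bounded by powers of $\log n$. So (\ref{inf}) and (\ref{diff}) give, for large $n$ and with $\beta=c_\Pi\alpha/4$,
$$q_{\ell+1}\le(1-\beta)q_\ell+n^{-K-1/3}\qquad(\ell_0\le\ell<2\ell_0).$$

\smallskip\noindent{\it Step 4.} ({\it Conclusion}) By iteration,
$$q_{2\ell_0}\le(1-\beta)^{\ell_0}+\beta^{-1}n^{-K-1/3}\le Cn^{-K-1/3}.$$
If $\gamma_\Pi(V)<1/\ell_0$, then $(1-\gamma_\Pi(V))^{2\ell_0}\ge1/16$. Consequently
$$\P\{\gamma_\Pi(V)<1/\ell_0\}\le16\,q_{2\ell_0}\le Cn^{-K-1/3}.$$
This is the required statement for $K+1/3$, with $B=B'+3$. Theorem \ref{gen} follows, and the proof of Theorem \ref{main} is complete.\qed

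\section{Concluding Remarks and Open Problems.}

\subsection{The rate of decay.}
If the diagonal is zero and each other entry vanishes with probability $1-\vt$, a given row is zero with probability $(1-\vt)^{n-1}$. So under (\ref{H}) alone, no bound can be better than exponential. Our argument stays far from this. The patterns grow very fast in the induction of Section 5, and the decoupling of Section 3 uses $(d+1)^d$ points to gain an exponent of order $d$.

\smallskip\noindent{\bf Problem I} (see \cite{HKS}). Does (\ref{H}) imply $\sup_z\P\{\per A=z\}\le Ce^{-cn}$?

\subsection{Small ball probabilities.}
Theorem \ref{gen} deals with exact vanishing, and says nothing on the size of the minors.

\smallskip\noindent{\bf Problem II.} For symmetric sign matrices and fixed $\varepsilon>0$, is $\P\{|\per A|\le n^{(1/2-\varepsilon)n}\}$ smaller than every negative power of $n$?

\end{document}
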